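# Word-length quantum metrics: dependence on the generating set, and amenable and rapid decay counterexamples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a group with a finite symmetric generating set $S$ and word length $\ell$. Let $\mathbb C[G]$ act on $\ell^2(G)$ by the left regular representation $\lambda$, and put $D\delta_g=\ell(g)\delta_g$. Following Connes [Co], define
$$L(a)=\|[D,a]\|,\qquad \rho(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a\in\mathbb C[G],\ L(a)\le1\}$$
for states $\varphi,\psi$ of $C_r^*(G)$. Call $(G,S)$ **metric** if $\rho$ induces the weak\* topology, that is, if it gives a compact quantum metric space. Rieffel [Ri] asked when this happens.

**Known results.** The pair $(G,S)$ is metric for every $S$ if $G$ is $\mathbb Z^d$ (Rieffel [Ri]), is hyperbolic (Ozawa–Rieffel [OR]), or has polynomial growth (Christ–Rieffel [CR]). Austad and Kyed [AK] showed that the property survives direct products with finite groups, abelian groups and the infinite dihedral group. For all groups with rapid decay, Antonescu and Christensen [AC] proved the analogous statement for sufficiently high iterated commutators.

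The first counterexamples are due to Klisse [Kl]: $(\mathbb Z/2)\wr F_d$, $d\ge2$, is not metric for any $S$. These groups are not amenable and do not have rapid decay. Klisse lists the following problems.

1. Is the metric property independent of the generating set?
2. Can a group with rapid decay fail to be metric?
3. Can an amenable group fail to be metric?
4. Is $(\mathbb Z/2)\wr H$ non-metric for every non-elementary hyperbolic $H$ and every $S$?
5. Is finiteness of the diameter of $\rho$ independent of the generating set? This question is from [Ri]. Whether $\rho$ is always finite is raised in [AC].

**New results.** We answer all five.

**Theorem A.** *There is a finitely generated torsion-free nilpotent group $N$ such that $G=F_4\times N$ is metric for one finite generating set and not metric for another.*

This group is finitely presented and torsion-free. It has rapid decay, because free groups and groups of polynomial growth do and the property passes to direct products [Ha, Jo]. So Theorem A settles problems 1 and 2. Its positive half follows from an extension of the product theorem of [AK].

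**Theorem B.** *If $(G_0,S_0)$ is metric and $N=\langle S_N\rangle$ has polynomial growth, then $(G_0\times N,\,S_0\cup S_N)$ is metric.*

The next theorem settles problems 3 and 4.

**Theorem C.** *The following groups are not metric for any finite generating set.*

* (a) *Finitely generated groups $A\rtimes\mathbb Z$ with $A$ abelian and not finitely generated, such as $BS(1,n)$ for $n\ge2$.*
* (b) *The groups $\mathbb Z^d\rtimes_\theta\mathbb Z$, $d\ge2$, where $\theta$ has no eigenvalue of modulus one.*
* (c) *All wreath products $K\wr H$ with $K,H$ finitely generated, $K$ nontrivial and $H$ infinite.*

The last theorem settles problem 5. Let $\tau$ be the canonical trace and, for an amenable group, let $\varepsilon$ be the trivial character.

**Theorem D.** *Let $G=(\mathbb Z/2)\wr\mathbb Z$, with shift $t$ and lamp $u_0$. For $S=\{t^{\pm1},u_0\}$, the diameter of $\rho$ is at most $3\pi$. For $S=\{t^{\pm1},(u_0t)^{\pm1}\}$, we have $\rho(\tau,\varepsilon)=\infty$.*

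We do not decide whether a group with rapid decay can be non-metric for every generating set.

**Method.** Aguilar and Latrémolière [AL] encode an ultrametric by a tower of trace-preserving conditional expectations and estimate elements one level at a time. (Dirac operators built from the corresponding projections appear in [CI].) We use such a tower for the infinite distance in Theorem D. There successive levels differ by a bounded amount of length, and the level-by-level estimate shows that $L$ is too weak.

In §3 the tower is exactly the one on the Cantor set in [AL, §7]. Two later steps resemble this estimate. In §5 we sum over cylinders in a set of binary words. In §6 we split a matrix at a level that depends on the basis vector.

We also use Rieffel's limits of translated length functions [Ri] and Klisse's averages of lamps and insertion of detours [Kl]. From [AK] we use a slice argument, which modifies one of Kaad, and the cancellation estimate for matrices over a free group.

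## 2. Preliminaries

Write $\|a\|_2=\tau(a^*a)^{1/2}$. Functions on $G$ are identified with multiplication operators. Identities involving unbounded functions are read on finitely supported vectors. The letter $C$ denotes constants that depend only on the group and other fixed data.

By [OR, Proposition 1.3], $(G,S)$ is metric if and only if
$$\{a\in\mathbb C[G]:L(a)\le1,\ \tau(a)=0\}\quad\text{is totally bounded in norm.}\tag{2.1}$$

**Lemma 1.** *Suppose $a_n\in\mathbb C[G]$ satisfy $\sup L(a_n)<\infty$, $\inf\|a_n\|>0$ and $\|a_n\|_2\to0$. Then $(G,S)$ is not metric.*

*Proof.* We have $\tau(a_n)\to0$, so (2.1) would give a norm-convergent subsequence. Its limit would be nonzero with $2$-norm zero. But $\tau$ is faithful. ∎

Call $\phi:G\to\mathbb R$ **dominated** if $\|[\phi,a]\|\le L(a)$ for all $a\in\mathbb C[G]$.

**Lemma 2.** *The dominated functions form a symmetric convex set, closed under adding constants and under pointwise limits. It contains $g\mapsto\ell(gx)$ for every $x\in G$.*

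*Proof.* The norm of a matrix is lower semicontinuous under entrywise convergence, and right translations commute with $a$. ∎

We also use the Schur test: a nonnegative matrix with row sums at most $r$ and column sums at most $c$ has norm at most $\sqrt{rc}$.

## 3. Proof of Theorem D

Put $u_i=t^iu_0t^{-i}$. Write elements of $G$ as $\omega t^m$, where $\omega\subset\mathbb Z$ is the finite set of lit lamps. A shortest walk from $0$ to $m$ covering an interval $[p,q]\supset\{0,m\}$ has length $2(q-p)-|m|$.

**Infinite distance.** For $S=\{t^{\pm1},(u_0t)^{\pm1}\}$, lamp $i$ can be switched for free while crossing the edge $\{i,i+1\}$. Hence
$$\ell(\omega t^m)=2(q-p)-|m|,$$
where $[p,q]$ is the convex hull of $\{0,m\}\cup\omega\cup(\omega+1)$.

Let $\Lambda_k=\langle u_0,\dots,u_{k-1}\rangle$ and fix $n$. For $k\le n$, let $P_k$ be the projection of $\ell^2(\Lambda_n)$ onto $\ell^2(\Lambda_k)$. It implements the trace-preserving conditional expectation onto $C^*(\Lambda_k)$.

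Represent each coset $\Lambda_ng$ by the element $g$ whose lamps $0,\dots,n-1$ are off, and let $q$ be its right endpoint. For $v\in\Lambda_n$, the right endpoint of $vg$ is $\max(q,\min\{k:v\in\Lambda_k\})$, while $p$ and $m$ are unchanged. So on $\ell^2(\Lambda_ng)\cong\ell^2(\Lambda_n)$,
$$D=\text{const}-2\sum_{q\le k<n}P_k .$$

Put $\pi_j=2^{-j}\sum_{v\in\Lambda_j}\lambda_v$, $a_n=\sum_{j=1}^n\pi_j$ and $\xi_j=2^{-j/2}1_{\Lambda_j}$. If $j\le k$, then $\pi_j$ commutes with $P_k$. If $j>k$, then $\pi_jP_k=2^{-(j-k)/2}\xi_j\xi_k^*$. On our coset, therefore,
$$[D,a_n]=2(X-X^*),\qquad X=\sum_{q\le k<j\le n}2^{-(j-k)/2}\xi_j\xi_k^* .$$
By the Schur test, the Gram matrix $\langle\xi_j,\xi_k\rangle=2^{-|j-k|/2}$ has norm less than $6$, and the coefficient matrix of $X$ has norm less than $5/2$. Thus $\|X\|\le15$ and $L(a_n)\le60$. Since $\varepsilon(a_n)=n$ and $0<\tau(a_n)<1$, we get $\rho(\tau,\varepsilon)=\infty$.

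**Finite diameter.** For $S=\{t^{\pm1},u_0\}$, we have $\ell(\omega t^m)=|\omega|+2(q-p)-|m|$, where now $[p,q]$ is the convex hull of $\{0,m\}\cup\omega$.

Let $Y\subset\mathbb Z$ be finite. Apply Lemma 2 with $x=(Y\cup\{-2n,2n\})t^{\mp n}$, subtract $7n+2$, and let $n\to\infty$. This shows that both functions
$$\omega t^m\mapsto|\omega\,\triangle\,(m+Y)|\pm m$$
are dominated. Taking half-differences, so are $m$ and $\nu_Y(\omega t^m)=|\omega\cap(m+Y)|$. For dominated $\phi$, differentiation gives
$$\|e^{is\phi}ae^{-is\phi}-a\|\le|s|L(a).$$

Take $\phi=m$ and average $e^{is\phi}ae^{-is\phi}$ over $s\in[-\pi,\pi]$. The result is the part $b$ of $a$ supported on the lamp subgroup $\Lambda$. It satisfies $\|a-b\|\le\frac\pi2L(a)$ and $L(b)\le L(a)$.

The algebra $C^*(\Lambda)$ acts faithfully on $\ell^2(\Lambda)$. There, conjugation by $e^{i\pi\nu_Y}$ multiplies $\lambda_\omega$ by $(-1)^{|\omega\cap Y|}$. Averaging over all subsets $Y$ of a large interval sends $b$ to $\tau(a)1$. Hence $\|b-\tau(a)1\|\le\pi L(a)$, so $\|a-\tau(a)1\|\le\frac{3\pi}2L(a)$. The diameter is at most $3\pi$. ∎

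## 4. Proof of Theorem B

The word length is $\ell=\ell_0+\ell_N$. We first show that $\ell_0$ is dominated.

For $s>0$, let $\mu_s$ be the probability measure on $N$ proportional to $e^{-s\ell_N}$. Put $c(x,y)=\ell_N(xy)-\ell_N(y)$. Then $|c(x,y)|\le\ell_N(x)$ and
$$\sum_y\mu_s(y)e^{-sc(x,y)}=1 .$$
Expanding the exponential gives $\sum_y\mu_s(y)c(x,y)=O(s)$ for each fixed $x$. So the $\mu_s$-average of the functions $\ell(\,\cdot\,y)-\ell(y)$ tends pointwise to $\ell_0$ as $s\to0$. By Lemma 2,
$$\|[\ell_0,a]\|\le L(a),\qquad\|[\ell_N,a]\|\le2L(a).\tag{4.1}$$

Take Følner sets $\Phi_k\subset N$ and the states $\varphi_k(\lambda_x)=|x\Phi_k\cap\Phi_k|/|\Phi_k|$. They converge weak\* to $\varepsilon$. Since $N$ is metric [CR], $\delta_k=\rho_N(\varphi_k,\varepsilon)\to0$.

Let $a=\sum_{x\in N}a_x\otimes\lambda_x$ satisfy $L(a)\le1$ and $\tau(a)=0$. Put $a^{(k)}=\sum_x\varphi_k(\lambda_x)\,a_x\otimes\lambda_x$. For unit vectors $\xi,\eta\in\ell^2(G_0\times N)$, define
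$$b=\sum_x\langle(a_x\otimes\lambda_x)\xi,\eta\rangle\lambda_x\in\mathbb C[N].$$
Then $[\ell_N,b]$ is a slice of $\sum_xa_x\otimes\lambda_x\otimes[\ell_N,\lambda_x]$. The unitary $\delta_y\otimes\delta_z\mapsto\delta_{z^{-1}y}\otimes\delta_z$ on the last two factors conjugates this operator to $\sum_xa_x\otimes1\otimes[\ell_N,\lambda_x]$. So $\|[\ell_N,b]\|\le2$ by (4.1). Since $\langle(a-a^{(k)})\xi,\eta\rangle=(\varepsilon-\varphi_k)(b)$, we obtain
$$\|a-a^{(k)}\|\le2\delta_k .$$

Slicing the first inequality of (4.1) gives $\|[\ell_0,a_x]\|\le1$. Also $|\tau(a_x)|\le\|a\|_2\le\|[D,a]\delta_e\|\le1$. As $G_0$ is metric, all $a_x$ lie in one totally bounded set. The element $a^{(k)}$ involves only those $x$ in the finite set $\Phi_k\Phi_k^{-1}$. So for fixed $k$, the elements $a^{(k)}$ form a totally bounded set. This proves (2.1). ∎

## 5. Proof of Theorem A

### The group

Define $\theta\in GL_4(\mathbb Z)$ by $\theta e_1=e_1$ and $\theta e_k=e_k+e_{k-1}$ for $k=2,3,4$. Let
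$$N=(\mathbb Z^4\rtimes_\theta\mathbb Z)^2=M\rtimes\langle t_1,t_2\rangle,\qquad M=\mathbb Z^4\oplus\mathbb Z^4,$$
where $t_i$ acts by $\theta$ on the $i$-th summand. Let $F_4$ be free on $f_1,f_2,b_0,b_1$, and put $G=F_4\times N$.

Let $S$ consist of $f_1,f_2,b_0,b_1,t_1,t_2$, the eight basis vectors of $M$, and their inverses. By [OR] and Theorem B, $(G,S)$ is metric.

Let $S'$ be obtained from $S$ by replacing $f_i^{\pm1}$ with $s_i^{\pm1}$, where $s_i=f_it_i$. We show that $(G,S')$ is not metric. In the rest of this section, $\ell$, $D$ and $L$ refer to $S'$.

The group $F'=\langle s_1,s_2,b_0,b_1\rangle$ is free on these letters, and
$$G=M\rtimes Q,\qquad Q=F'\times\langle t_1,t_2\rangle .$$
Define the *height* $(h_1,h_2):Q\to\mathbb Z^2$ by letting $h_i$ be the total exponent of $s_i$ and $t_i$. Then $q\in Q$ acts on $M$ by $\theta^{h_1(q)}\oplus\theta^{h_2(q)}$.

For a pair $R=(R_1,R_2)$ of nonempty integer intervals, let $\|\cdot\|_R$ be the word length on $M$ whose generators in the $i$-th summand are the vectors $\pm\theta^he_k$ with $h\in R_i$. For an edge path $\gamma$ in $Q$, let $R_i(\gamma)$ be the range of $h_i$ along $\gamma$. Separating the letters from $M$ in a word from the other letters gives
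$$\ell(q_0^{-1}mq)=\min_\gamma\big(|\gamma|+\|m\|_{R(\gamma)}\big)\qquad(m\in M,\ q_0,q\in Q),\tag{5.1}$$
where $\gamma$ runs over the paths in $Q$ from $q_0$ to $q$.

### Cheap elements of $M$

Fix $n=2^d$ with $d\ge1$. All constants below are independent of $n$. Let $M_0\cong\mathbb Z^4$ be spanned by $e_1,e_2$ in both summands of $M$. It is normal in $G$. For $v=(x_ie_1+y_ie_2)_{i=1,2}\in M_0$, put
$$|v|_n=\sum_{i=1,2}\Big(\frac{|x_i|}{n^3}+\frac{|y_i|}{n^2}\Big).$$
We claim that
$$\|v\|_R\le C(1+|v|_n)\qquad\text{if }v\in M_0\text{ and }R_1,R_2\supset[-3n,3n].\tag{5.2}$$
Indeed, put $\Delta_h=\theta^h-1$. For $|h|,|h'|,|h''|\le n$,
$$\Delta_h\Delta_{h'}\Delta_{h''}e_4=hh'h''e_1,\qquad\Delta_h\Delta_{h'}e_4=hh'e_2+\tfrac12hh'(h+h'-2)e_1 .$$
These vectors have $\|\cdot\|_R$-length at most $8$ and $4$. By expansion in base $n$, an integer $y$ is a sum of at most $2+|y|/n^2$ products $hh'$. Likewise, an integer $x$ is a sum of at most $3+|x|/n^3$ products $hh'h''$. First produce the $e_2$-coordinate, making an $e_1$-error of at most $2n^3$ per term. Then correct the $e_1$-coordinate. This proves (5.2).

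### A family of words

Let $I=\{1,\dots,n\}^2$. Choose a bijection $j\mapsto c_j$ from $I$ to the positive words of length $2d$ in $b_0,b_1$. Define
$$z_i=s_i^{3n}\,b_0\,s_i^{-6n}\,b_0\,s_i^{6n}\,b_0\,s_i^{-3n}\,b_0,\qquad w_j=s_1^{j_1}s_2^{j_2}\,b_0^{\,2n+1-j_1-j_2}\,z_1z_2\,c_j .$$
The words $w_j$ are reduced and have a common length, which is at most $50n$. The height of $w_j$ is $j$. Along the path from $w_j^{-1}$ to $e$ spelled by $w_j$, each $h_i$ stays in $[-3n,3n]$ and takes the values $3n,-3n,3n$ in that order.

Let $\kappa_j(g)$ be the number of letters of $w_j$ that cancel when it is multiplied on the right by the $F'$-component of $g$. The condition $\kappa_j(g)\ge k$ prescribes the last $k$ letters of $w_j$. For $k\le2d$, it therefore confines $c_j$ to a cylinder of measure $2^{-k}$ in $\{b_0,b_1\}^{2d}$. In particular, at most one $j$ has $\kappa_j(g)\ge2d$. Summing over the levels,
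$$\frac1{n^2}\sum_{j\in I}\kappa_j(g)^2\le\sum_{k\ge1}(2k-1)2^{-k}+\frac{(50n)^2}{n^2}\le C.\tag{5.3}$$

**Lemma 3.** *There is a constant $C_0$ such that, for all $g\in G$, $j,k\in I$ and $v\in M_0$,*
$$\ell(vw_kg)\le\ell(w_jg)+2\kappa_j(g)+C_0(1+|v|_n).$$

*Proof.* Write $g=mq$. Take a path from $w_j^{-1}$ to $q$ that is optimal in (5.1). Its projection to the Cayley tree of $F'$ passes through a vertex at distance $\kappa_j(g)$ from $e$. Insert there a detour of length $2\kappa_j(g)$ that goes to $e$ and back. This can only enlarge the height ranges. Split the resulting path as $\gamma_1\gamma_2$ at a point whose $F'$-component is $e$.

The $F'$-letters of $\gamma_1$ freely reduce to $w_j$. Fix such a reduction. Among the letters that cancel in pairs, replace $s_i^{\pm1}$ by $t_i^{\pm1}$ and delete the letters $b_0^{\pm1},b_1^{\pm1}$. Since the $t_i$ are central in $Q$, the endpoint does not change. The height ranges do not change either, and the length does not increase. So we may assume that $\gamma_1$ spells $w_j$ with some letters $t_i^{\pm1}$ inserted.

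Let $[\alpha_i,\beta_i]\ni0$ be the range of the partial exponent sums of the inserted letters $t_i^{\pm1}$. Then
$$R_i(\gamma_1)\subset[\alpha_i-3n,\ \beta_i+3n].$$

Now start at $w_k^{-1}$ and spell $w_k$. For each $i$, insert the same letters $t_i^{\pm1}$ in their original order. Place them so that their partial sum equals $\beta_i$ at a moment when the path of $w_k$ has $h_i=3n$, and equals $\alpha_i$ at a moment when it has $h_i=-3n$. The pattern $3n,-3n,3n$ allows this whichever of $\alpha_i,\beta_i$ is attained first.

The new path $\gamma_1'$ has the same length and endpoint as $\gamma_1$. Its range $R_i(\gamma_1')$ contains $[\alpha_i-3n,\beta_i+3n]$, and hence contains both $R_i(\gamma_1)$ and $[-3n,3n]$.

Finally, $vw_kg=w_kv'mq$, where $v'=w_k^{-1}vw_k\in M_0$. Since $\theta^he_2=e_2+he_1$, we have $|v'|_n\le2|v|_n$. Apply (5.1) with the path $\gamma_1'\gamma_2$, and (5.2) to $v'$. ∎

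Define
$$\tilde\ell(g)=\sup_{v\in M_0}\big(\ell(vg)-C_0|v|_n\big),\qquad\phi(g)=\min_{j\in I}\big(\ell(w_jg)+2\kappa_j(g)\big).$$
By Lemma 3, for all $j$ and $g$,
$$\phi(g)-2\kappa_j(g)\le\ell(w_jg)\le\tilde\ell(w_jg)\le\phi(g)+C_0.\tag{5.4}$$
In particular, $\tilde\ell$ is finite. The triangle inequality for $|\cdot|_n$ gives $|\tilde\ell(vg)-\tilde\ell(g)|\le C_0|v|_n$, that is,
$$\|[\tilde\ell,\lambda_v]\|\le C_0|v|_n\qquad(v\in M_0).\tag{5.5}$$

### Almost orthogonal conjugates

**Lemma 4.** *There is $p\in\mathbb C[M_0]$ such that the conjugates $p_j=\lambda_{w_j}p\lambda_{w_j}^*=\sum_vp_j(v)\lambda_v$ satisfy*
$$\|p\|\ge\tfrac12,\qquad\Big\|\sum_{j\in I}p_jp_j^*\Big\|\le2,\qquad\sum_v|p_j(v)|\,|v|_n\le\frac Cn .$$

*Proof.* In one summand, identify $xe_1+ye_2$ with the function $e^{i(x\alpha+y\beta)}$ on $(\mathbb R/2\pi\mathbb Z)^2$. Then $\theta^h$ acts by $f(\alpha,\beta)\mapsto f(\alpha,\beta+h\alpha)$.

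Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-\frac14,\frac14]$ with $\chi(0)=1$. Put $f(\alpha,\beta)=\chi(n\alpha-1)\chi(n\beta)$ on $[-\pi,\pi]^2$. On its support, $\frac3{4n}\le\alpha\le\frac5{4n}$ and $|\beta|\le\frac1{4n}$. For such $\alpha$ and $0<|h|<n$, the distance from $h\alpha$ to $2\pi\mathbb Z$ exceeds $\frac1{2n}$. So the images of $f$ under $\theta,\dots,\theta^n$ have disjoint supports.

It follows that $f\otimes f\in C^*(M_0)$ has norm one and that its conjugates by the $w_j$ have disjoint supports. Smoothness of $\chi$ gives
$$|\hat f(x,y)|\le Cn^{-2}(1+|x|/n)^{-3}(1+|y|/n)^{-3}.$$
Thus $\sum|\hat f|\le C$ and $\sum|\hat f(x,y)|(|x|+|y|)\le Cn$.

Let $p$ be a sufficiently long partial sum of the Fourier series of $f\otimes f$. The first two assertions hold by uniform convergence. The third holds because $|x+hy|/n^3+|y|/n^2\le2(|x|+|y|)/n^2$ for $1\le h\le n$. ∎

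### The counterexample

Put
$$V=\frac1n\sum_{j\in I}\lambda_{w_j}p=\frac1n\sum_{j\in I}p_j\lambda_{w_j},\qquad a_n=VV^*\in\mathbb C[G].$$
For bounded functions $\psi_j$ on $G$, factoring as a row times a column gives
$$\Big\|\frac1n\sum_jp_j\lambda_{w_j}\psi_j\Big\|^2\le2\sup_g\frac1{n^2}\sum_j|\psi_j(g)|^2.\tag{5.6}$$
In particular, $\|V\|^2\le2$.

The $w_j$ lie in different cosets of $M$. So the trace-preserving conditional expectation onto $C^*(M)$ sends $V^*V$ to $p^*p$, and therefore $\|a_n\|\ge\frac14$. Taking traces in Lemma 4 gives $\tau(V^*V)=\tau(p^*p)\le2/n^2$. Hence $\|a_n\|_2\le\|V\|\,\|V\|_2\le2/n$.

It remains to bound $L(a_n)$. Put $T=DV-V\phi$ and $\psi_j(g)=\tilde\ell(w_jg)-\phi(g)$. Then
$$T=(\ell-\tilde\ell)V+\frac1n\sum_j[\tilde\ell,p_j]\lambda_{w_j}+\frac1n\sum_jp_j\lambda_{w_j}\psi_j .$$

*Third term.* By (5.4), $|\psi_j|\le C_0+2\kappa_j$. So this term has norm at most $C$ by (5.6) and (5.3).

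*Second term.* By (5.5) and Lemma 4, each of the $n^2$ commutators has norm at most $C/n$. So this term has norm at most $C$.

*First term.* Let $\Theta(g)=\sup_{m\in M}(\tilde\ell-\ell)(mg)$. The subgroup $M$ is normal and $\kappa_j$ is constant on its cosets. So (5.4) gives $0\le\Theta(w_jg)\le C_0+2\kappa_j(g)$. Moreover, $\Theta$ commutes with every $p_j$, and $|\ell-\tilde\ell|\le\Theta$. Therefore
$$\|(\ell-\tilde\ell)V\|\le\|\Theta V\|=\Big\|\frac1n\sum_jp_j\lambda_{w_j}\Theta(w_j\,\cdot\,)\Big\|\le C,$$
again by (5.6) and (5.3).

Thus $\|T\|\le C$. Since $[D,VV^*]=TV^*-VT^*$, we have $\sup_nL(a_n)<\infty$. By Lemma 1, $(G,S')$ is not metric. ∎

## 6. Proof of Theorem C

In this section, $S$ is an arbitrary finite symmetric generating set. For a finite nonempty subset $E$ of an abelian subgroup, put $a_E=|E|^{-1}\sum_{v\in E}\lambda_v$. Then $\|a_E\|=1$ and $\|a_E\|_2=|E|^{-1/2}$. Define a nonnegative matrix by
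$$U_E\delta_g=\frac1{|E|}\sum_{v\in E}\big(\ell(vg)-\ell(g)\big)_+\,\delta_{vg}.$$
Then $[D,a_E]=U_E-U_{E^{-1}}^*$. By Lemma 1, it suffices to find arbitrarily large sets $E$ for which $\|U_E\|$ and $\|U_{E^{-1}}\|$ stay bounded.

### A tower criterion

**Proposition 5.** *Suppose there are commuting elements $x_1,x_2,\ldots\in G$, a function $J:G\to\mathbb Z_{\ge0}$ and a constant $C$ such that the following hold for all $g\in G$ and $k\ge1$.*

* **(T1)** *If $v$ is a product of four elements of $\{x_1^{\pm1},\dots,x_k^{\pm1}\}$, then $\ell(vg)\le\ell(g)+C\big(1+(k-J(g))_+\big)$.*
* **(T2)** *If $v=x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}$ with $\epsilon_i\in\{0,\pm1\}$ and $\epsilon_k\ne0$, then $v\ne e$ and $\max(J(g),J(vg))\ge k$.*

*Then $(G,S)$ is not metric.*

*Proof.* Divide $\{1,\dots,4n^3\}$ into $n^2$ consecutive blocks of length $4n$. Divide each block into four intervals of length $n$. Let $E_b$ consist of the products $x_{i_1}x_{i_2}x_{i_3}x_{i_4}$ with one index from each interval of block $b$, and put $E=\bigcup_bE_b$.

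If $v\in E_b$ and $v'\in E_{b'}$ come from different index tuples, then $v'^{-1}v$ has the form in (T2), with
$$k>4n(\max(b,b')-1).\tag{6.1}$$
In particular, $|E_b|=n^4$ and $|E|=n^6$.

Let $\beta(g)=\lceil J(g)/(4n)\rceil$. Split $U_E=U_<+U_=+U_>$ according to whether the pair $(v,g)$, with $v\in E_b$, has $b<\beta(g)$, $b=\beta(g)$ or $b>\beta(g)$. This corresponds to the decomposition
$$a_E=\mathbb E_{\beta-1}a_E+(\mathbb E_\beta-\mathbb E_{\beta-1})a_E+(a_E-\mathbb E_\beta a_E)$$
in the lamplighter case, where $\mathbb E_b$ is the conditional expectation onto the algebra of the first $b$ blocks. Apply (T1) with $k=4nb$, and then the Schur test.

In $U_<$, the length increments are at most $C$. So $\|U_<\|\le C$.

In $U_=$, the increments are at most $5Cn$. Row sums are at most $5Cn$. Each column involves only one block, so column sums are at most $5C/n$. Thus $\|U_=\|\le5C$.

In $U_>$, the increments, and hence the column sums, are at most $5Cn^3$. We claim that each row has at most one nonzero entry. Suppose $vg=v'g'$ with $v\in E_b$, $v'\in E_{b'}$, $v\ne v'$, $b>\beta(g)$ and $b'>\beta(g')$. Then $g'=v'^{-1}vg$, and both $J(g)$ and $J(g')$ are at most $4n(\max(b,b')-1)$. This contradicts (T2) and (6.1). So row sums are at most $5Cn^{-3}$, and $\|U_>\|\le5C$.

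The same argument applies to $E^{-1}$. ∎

### Cases (a) and (b)

Let $G=A\rtimes_\theta\langle t\rangle$, with $A$ abelian and written additively. A word $s_1\cdots s_r$ with letters $s_j=v_jt^{m_j}$ has heights $h_j=m_1+\dots+m_j$, where $h_0=0$. It represents
$$g=v(g)\,t^{h_r},\qquad v(g)=\sum_j\theta^{h_{j-1}}v_j.\tag{6.2}$$
Let $\sigma\ge1$ be the largest absolute height change of a generator. For each $g$, fix a geodesic word, and let $T(g)\ge0$ be its maximal height.

For any $x\in A$ and integer $q\ge1$, condition (T1) holds with
$$x_i=\theta^{qi}x,\qquad J=\lfloor T/q\rfloor .$$
Indeed, for $1\le i\le k$, some prefix of the word has height $h$ with $|qi-h|\le\sigma+q(k-J(g))_+$. Inserting a word for $t^{qi-h}x^{\pm1}t^{h-qi}$ after that prefix multiplies $g$ on the left by $x_i^{\pm1}$. All the old heights are still visited, so we can do this four times. It remains to choose $x$ and $q$ so that (T2) holds.

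**Case (a).** Let $W$ be the subgroup generated by the $A$-components of $S$. By (6.2), $A=\sum_{j\in\mathbb Z}\theta^jW$.

Suppose $W$ lay in both $\sum_{j<0}\theta^jW$ and $\sum_{j>0}\theta^jW$. As $W$ is finitely generated, both inclusions would hold with $|j|\le m$ for some $m$. Then $\sum_{|j|\le m}\theta^jW$ would be invariant under $\theta^{\pm1}$, and $A$ would be finitely generated.

So, after replacing $t$ by $t^{-1}$ if necessary, there is $x\in W\setminus A_{-1}$, where $A_k=\sum_{j\le k}\theta^jW$. Take $q=1$. An element $v$ as in (T2) lies in $A_k\setminus A_{k-1}$. By (6.2), $v(g)\in A_{T(g)}$ for every $g$. Since $v=v(vg)-v(g)$, one of $T(g)$ and $T(vg)$ is at least $k$. This is (T2).

**Case (b).** We first recall the standard estimate
$$\ell(w)\le C\log(2+\|w\|)\qquad(w\in\mathbb Z^d).\tag{6.3}$$
Split $w=w_++w_-$ into its expanding and contracting parts in $\mathbb R^d$. Let $y_j$ be a lattice point nearest to $\theta^{-j}w_+$. Then $y_j-\theta y_{j+1}$ is bounded, so $\ell(y_j)\le\ell(y_{j+1})+C$. Also $y_j=0$ for some $j\le C\log(2+\|w\|)$. Treating $w_-$ in the same way gives (6.3).

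Consider the fixed geodesic word for $g$, and write $T=T(g)$. Let $m(k)$ count its letters that start at height at least $k$. We claim that
$$m(k)\le C(T-k+1)\qquad(k\le T).\tag{6.4}$$
These letters form maximal runs. Every run that does not begin the word is preceded by a letter starting at a height in $[k-\sigma,k)$. So there are at most $1+m(k-\sigma)-m(k)$ runs. All but at most two runs change the height by at most $2\sigma$, and the others change it by at most $T-k+\sigma$.

Replace each run by a word for the corresponding power of $t$. This removes from (6.2) a sum $w$ of $m(k)$ terms. If $m(k)>0$, restore it by inserting a word for $\theta^{-k'}w$ at the start of the first run, whose height is some $k'\in[k,T]$. We have $\|\theta^{-k'}w\|\le m(k)C^{T-k+1}$. The original word was geodesic, so (6.3) gives
$$m(k)\le C\big(m(k-\sigma)-m(k)+T-k+1+\log(2+m(k))\big).$$
Absorbing the logarithm and rearranging yields $m(k)\le c\,m(k-\sigma)+(T-k+1)$ for a constant $c<1$. Since $m$ is bounded, iteration proves (6.4).

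Choose an eigenvalue $\mu$ of $\theta$ with $|\mu|>1$, and a nonzero homomorphism $\psi:\mathbb Z^d\to\mathbb C$ with $\psi\circ\theta=\mu\psi$. By (6.2) and (6.4), there is $C_1$ with
$$|\psi(v(g))|\le C_1|\mu|^{T(g)}\qquad(g\in G).$$
Choose $q$ with $|\mu|^q\ge3$ and $x$ with $|\psi(x)|>4C_1$. An element $v$ as in (T2) then satisfies
$$|\psi(v)|\ge\tfrac12|\psi(x)|\,|\mu|^{qk}>2C_1|\mu|^{qk}.$$
So $v\ne0$, and one of $T(g)$ and $T(vg)$ exceeds $qk$. This is (T2).

### Case (c)

Write elements of $G=K\wr H$ as $\omega h$, with lamp configuration $\omega$ and position $h$. Fix a left-invariant word metric $d$ on $H$, with balls $B_r$ about $e$. Choose $\sigma$ so that the position and the lamp support of each $s\in S$ lie in $B_\sigma$. Every lit lamp of $g$ is then within $\sigma$ of a position visited by any word for $g$. Fix a nontrivial element of $K$, and let $y_h$ be its copy at $h\in H$. The $y_h$ commute.

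*Insertion.* Suppose a word for $g$ visits a position within $r$ of $h$. Let $u$ be its first prefix whose position $h'$ satisfies $d(h',h)\le r+\sigma$. The lamp at $h$ has not yet been touched, so $u^{-1}y_hu=y_{h'^{-1}h}$. This element has length at most $C(1+r)$. Inserting it or its inverse after $u$ gives a word for $y_h^{\pm1}g$. The new word is at most $C(1+r)$ letters longer and visits all the old positions.

**Suppose $H$ is virtually cyclic.** Write $H=\bigsqcup_l\langle t\rangle c_l$, with $t$ of infinite order and finitely many $c_l$, one of which is $e$. Put $\chi(t^jc_l)=j$. Then $\chi$ is Lipschitz, and $d(h,t^{\chi(h)})$ is bounded.

Let $x_i=y_{t^i}$. Let $J(g)$ be the maximum of $\chi$ on the $\sigma$-neighbourhood of the positions visited by a fixed geodesic word for $g$. For $1\le i\le k$, that word comes within $C(1+(k-J(g))_+)$ of $t^i$. Four insertions give (T1). For $v$ as in (T2), the lamp at $t^k$ is lit in $g$ or in $vg$, which gives (T2). So Proposition 5 applies.

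**Suppose $H$ is not virtually cyclic.** Then $|B_m|\ge c(m+1)^2$ for some $c>0$ and all $m\ge0$ [WD]. Take $E=\{y_h:h\in B_n\}$. Let $X(g)$ be the set of lit lamps of $g$ together with $e$. Split $U_E=U'+U''$ according to whether the pair $(y_h,g)$ has $h\in X(g)$ or not. By insertion, $\|U'\|\le C$.

Fix a row $g'$ of $U''$. For $h\in X(g')\cap B_n$ with $h\ne e$, put $r_h=d(h,X(g')\setminus\{h\})$. An entry in this row comes from an element $g=y_h^{-1}g'$ with $X(g)=X(g')\setminus\{h\}$, for such an $h$. By insertion, the entry is at most $Cr_h/|B_n|$.

We claim that $\sum_hr_h^2\le C|B_n|$. Put $m=\lceil r_h/4\rceil-1$. Since $r_h\le d(h,e)$, there is a point $h^*$ at distance $m$ from $h$ on a geodesic to $e$. The ball $h^*B_m$ lies in $B_n$ and has at least $cr_h^2/16$ points. All its points are at distance less than $r_h/2$ from $h$. These balls are disjoint, because $d(h,h')\ge\max(r_h,r_{h'})$ for $h\ne h'$. The claim follows.

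By the Cauchy–Schwarz inequality,
$$|(U''\xi)(g')|^2\le\frac C{|B_n|}\sum_{h\in B_n}|\xi(y_h^{-1}g')|^2 .$$
Summing over $g'$ gives $\|U''\|\le C$. The same argument applies to $E^{-1}$, and $|E|\to\infty$. This completes the proof of Theorem C. ∎
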